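\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Cuspidal curves of small genus and Jacobian syzygies]
{On cuspidal plane curves of small genus, and first integrals of Jacobian syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equations of the cuspidal plane curves of degree $d$ and genus at most $d^2/45-d$ whose singularities are weighted homogeneous. Each is a sum of two products of powers of forms of small total degree. This extends Dimca's classification from genus zero to a range which is quadratic in the degree. The main step is a linear bound in the Poincar\'e problem: a foliation of degree $r$ has a rational first integral as soon as it leaves invariant an irreducible curve of degree at least $21(r+1)$ with singularities of the form $u^a+v^b$.
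\end{abstract}

\maketitle

\section{Introduction}

A reduced complex projective plane curve is {\it cuspidal} if all its singularities are unibranch. Such a curve is irreducible. Our aim is to prove the following structure theorem.

\begin{thm}
\label{thmA}
Let $C:f=0$ be a cuspidal plane curve of degree $d$ and geometric genus $g$, all of whose singularities are weighted homogeneous. If
$$g\leq \frac{d^2}{45}-d,$$
then
\begin{equation}
\label{eqBin}
f=F_1^{a_1}\cdots F_k^{a_k}+G_1^{b_1}\cdots G_l^{b_l},
\end{equation}
where the $F_i$ and $G_j$ are pairwise non-proportional irreducible forms such that
$$\sum_i\deg F_i+\sum_j\deg G_j\leq \frac{21}{20}\Big(1+\frac{2g}{d}\Big)+2.$$
More precisely, the left hand side is $mdr(f)+2$, with $mdr(f)$ as defined below.
\end{thm}

For $g=0$ the total degree of the factors is $3$, and one finds the curves $y^d+x^kz^{d-k}=0$. This case is due to A. Dimca \cite[Theorem 1.1]{D}, who proved it for all $d\geq 6$. His proof uses a one-parameter group of symmetries, which does not exist in positive genus. For $g>0$, strong restrictions on the cusps are known, see for instance \cite{BCG, BHL}, but they do not describe the curves. Theorem \ref{thmA} has a converse: a general equation \eqref{eqBin}, with $a_i$ prime to $b_j$ and with factors of total degree at most $2d/45$, defines a curve satisfying all the hypotheses, see Proposition \ref{propConv}.

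To state the result on which Theorem \ref{thmA} rests, set $S=\C[x,y,z]$. A {\it Jacobian syzygy} of $f$ is a non-zero homogeneous derivation $\theta$ of $S$ with $\theta(f)=0$. Its degree is the degree of its coefficients, and $mdr(f)$ is the least degree that occurs. We write $\tau(C)$ for the total Tjurina number of $C$. A {\it Brieskorn singularity} is a germ analytically isomorphic to $u^a+v^b=0$, with $a,b\geq 2$. Its Milnor and Tjurina numbers are equal to $(a-1)(b-1)$. The weighted homogeneous cusps are the Brieskorn singularities with $a$ prime to $b$.

\begin{thm}
\label{thmB}
Let $C:f=0$ be an irreducible plane curve of degree $d$ having only Brieskorn singularities, and let $\theta$ be a Jacobian syzygy of degree $r=mdr(f)$. If
$$d\geq 21(r+1),$$
then there is a form $h$ of degree $d$, not proportional to $f$, such that $\theta(h)=0$.
\end{thm}

In other words, the foliation defined by $\theta$ is a pencil having $C$ as a member. This is a statement about the Poincar\'e problem, which asks for a bound on the degree $d$ of a curve invariant under a foliation of degree $r$. One has $d\leq r+2$ if the curve is nodal, by D. Cerveau and A. Lins Neto \cite{CL}, or if it avoids the dicritical singularities, by M. Carnicer \cite{Ca}. No bound holds in general, even when there is no rational first integral, see \cite{MO}. Corollary \ref{corP} gives a linear bound which allows dicritical points and does not depend on the exponents $a$ and $b$. For this class of curves it confirms, in a stronger form, the conjecture of G. Cousin, A. Lins Neto and J. V. Pereira \cite{CLP} that an irreducible invariant curve of large degree forces the foliation to be transversely projective.

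The idea of the proof is to look for syzygies of order two. We show that $f$ satisfies a linear differential equation of second order whose coefficients have small degree. B\'ezout's theorem then forces all the singularities of this equation to be apparent, and $h$ arises from a second solution.

The constants $21$ and $45$ are those given by the proof, and we do not know the best ones. Example \ref{exK} shows that the picture changes by the time the genus reaches about $d^2/6$. It also shows that \cite[Conjecture 1.4]{D}, on the local cohomology of Jacobian rings, fails for cuspidal curves with weighted homogeneous singularities. The companion conjecture for line arrangements was recently disproved in \cite{AAS}.

\section{The proof of Theorem \ref{thmB}}

In this section $C$ is as in Theorem \ref{thmB}, $\tau=\tau(C)$, and $(a_p,b_p)$ are the exponents at a singular point $p$. We shall use the inequalities of A. A. du Plessis and C. T. C. Wall \cite[Theorem 3.2]{dPW}, valid for any reduced curve with $r\geq1$:
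\begin{equation}
\label{eqPW}
(d-1)(d-r-1)\leq \tau\leq (d-1)^2-r(d-1-r).
\end{equation}

Let $\Omega$ be the contraction of $dx\wedge dy\wedge dz$ with $\theta$ and with the Euler field $\theta_E$. Its coefficients have degree $r+1$, and they have no common factor. Indeed, a common factor $F$ would give $\theta=F\theta_1+G\theta_E$. Then $f$ divides $\theta_1(f)$, and correcting $\theta_1$ by a multiple of $\theta_E$ gives a syzygy of degree less than $r$. Hence $\Omega$ defines a foliation $\F$ of degree $r\geq 1$ with isolated singularities. The curve $C$ is invariant, so $\Omega$ vanishes at the singular points of $C$. There are at most $3r$ invariant lines, see \cite{Pe}.

At each singular point of $C$ we fix local coordinates $(u,v)$ in which $C$ is $u^{a_p}+v^{b_p}=0$. {\it A prime denotes the derivative with respect to $y$.} We choose the coordinates $(x:y:z)$ generically, so that the following hold for the point $O=(0:1:0)$.
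\begin{enumerate}
\item[(G1)] $O\notin C$, and no line through $O$ is invariant under $\F$ or is an inflectional tangent at a smooth point of $C$.
\item[(G2)] Each singular point $p$ of $C$ lies in the chart $z=1$, and $u'(p)v'(p)\neq 0$.
\end{enumerate}

The first lemma says that little is lost in passing from the first to the second derivatives.

\begin{lem}
\label{lemBMY}
The number $\tau_2=\sum_p(a_p-2)(b_p-2)$ satisfies $\tau_2\geq 5\tau-4d^2+6d$.
\end{lem}

\proof
Let $Y\to\PP^2$ be the weighted blow-up of all the singular points, with weights proportional to $(b_p,a_p)$, and let $D$ be the reduced total transform of $C$. Locally $(Y,D)$ is a finite quotient of a normal crossing pair, so it is log canonical. The complement $Y\setminus D=\PP^2\setminus C$ is smooth, with Euler number $d^2-3d+3-\tau>0$. One has
$$(K_Y+D)^2=(d-3)^2-\sum_p\frac{(a_pb_p-a_p-b_p)^2}{a_pb_p}.$$
For a log canonical pair with $D$ reduced and $Y\setminus D$ smooth, the logarithmic Miyaoka--Yau inequality states that $(K_Y+D)^2\leq 3e(Y\setminus D)$, provided that a multiple of $K_Y+D$ is effective, see \cite{Mi} and \cite[Theorem 0.1]{La}. In our case the inequality holds unconditionally. This is clear if $(K_Y+D)^2\leq 0$. Otherwise $K_Y+D$ is big, since it has degree $d-3>0$ on the pull-back of a line.

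For $2\leq a\leq b$ we have $(a-b)^2/ab\leq (b-2)/2\leq(a+b-3)/2$, and so
$$\frac{(ab-a-b)^2}{ab}=(a-2)(b-2)+\frac{(a-b)^2}{ab}\leq\frac{(a-1)(b-1)+(a-2)(b-2)}{2}.$$
Thus $(d-3)^2-(\tau+\tau_2)/2\leq 3(d^2-3d+3-\tau)$, which is the claim.
\endproof

The next step applies to $f,f',f''$ the instability argument which is usually applied to the three partial derivatives of $f$, see for instance \cite{El}.

\begin{prop}
\label{propODE}
There are an integer $n$ with $2n+4r+3<d$ and forms $P\neq 0$, $Q$, $R$ of degrees $n$, $n-1$, $n-2$, with $P$ prime to $Q$, such that
\begin{equation}
\label{eqODE}
Pf''+Qf'+Rf=0.
\end{equation}
\end{prop}

\proof
Let $\Sigma$ be the finite scheme defined by $f$, $f'$ and $f''$. At a singular point its ideal is contained in $(u^{a_p-2},v^{b_p-2})$, so $\deg\Sigma\geq\tau_2$. The exact sequence
$$0\to\E\to\OO\oplus\OO(-1)\oplus\OO(-2)\xrightarrow{(f'',f',f)}\mathcal I_\Sigma(d-2)\to 0$$
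defines a vector bundle $\E$ of rank two, with $c_1=-d-1$ and $c_2=d^2-d-\deg\Sigma$. Lemma \ref{lemBMY} and \eqref{eqPW} give
$$c_2\leq 5d^2-7d-5\tau\leq 3d-5+5r(d-1)<(5r+3)(d+1).$$
Therefore
$$c_1^2-4c_2>(d+1)(d-20r-11)\geq 21(r+1)(r+10)>16(r+1)^2.$$
A semistable bundle of rank two on $\PP^2$ satisfies $c_1^2\leq 4c_2$, see \cite[Chapter II]{OSS}. So the least integer $n$ with $H^0(\E(n))\neq0$ satisfies $2n<d+1$. A non-zero section $(P,Q,R)$ of $\E(n)$ has finitely many zeros, and hence $c_2(\E(n))\geq 0$. This reads $(d+1-2n)^2\geq c_1^2-4c_2$, and gives $d+1-2n>4(r+1)$.

If $P=0$, then $f$ divides $Q$, so $Q=R=0$, which is excluded. An irreducible common factor of $P$ and $Q$ has degree less than $d$. It would therefore divide $R$, against the minimality of $n$.
\endproof

We now combine \eqref{eqODE} with the foliation. In the chart $z=1$ the form $\Omega$ becomes
$$\omega=A\,dy-B\,dx,$$
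where $A$ and $B$ are coprime, of degree at most $r+1$, and $A\neq0$ by (G1). Set
$$\beta=B/A,\qquad \partial=\partial_x+\beta\partial_y,\qquad \rho=-Q/P.$$
Since $C$ is invariant, $\partial f=\kappa f$, where $A\kappa$ is a polynomial of degree at most $r$. Let $\eta$ be the rational $1$-form defined by
$$\eta(\partial_y)=\rho,\qquad \eta(\partial)=2\kappa-\beta',$$
and put $\xi=\eta-2\,df/f-dA/A$. Evaluation on the pair $(\partial,\partial_y)$ shows that
\begin{equation}
\label{eqGV}
d\omega=\omega\wedge\xi.
\end{equation}
A closed rational form satisfying \eqref{eqGV} is what defines a transversely affine structure, as in \cite{Si}.

\begin{lem}
\label{lemClosed}
The forms $\eta$ and $\xi$ are closed.
\end{lem}

\proof
As $[\partial,\partial_y]=-\beta'\partial_y$, we have
$$\Psi:=d\eta(\partial,\partial_y)=\partial\rho+\beta'\rho-2\kappa'+\beta''.$$
Differentiating $\partial f=\kappa f$ twice with respect to $y$ gives
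$$\partial f'=\kappa'f+(\kappa-\beta')f',\qquad
\partial f''=\kappa''f+(2\kappa'-\beta'')f'+(\kappa-2\beta')f''.$$
We work in the local ring of $\PP^2$ at the generic point of $C$. There $A$, $P$ and $f'$ are units, and $\partial$ preserves the ideal $(f)$. Modulo this ideal, $\rho\equiv f''/f'$ by \eqref{eqODE}, and the two formulas give
$$\partial\rho\equiv 2\kappa'-\beta''-\beta'\rho.$$
So $\Psi$ vanishes along $C$. But $A^3P^2\Psi$ is a polynomial of degree at most $2n+3r+1<d$. Hence $\Psi=0$.
\endproof

Near a general point of an irreducible curve $H=0$, a closed meromorphic $1$-form is the sum of $\lambda\,dH/H$, with $\lambda\in\C$, and the differential of a meromorphic function. In particular, if it has a pole of order $k\geq 1$, its product with $H^k$ is a non-zero multiple of $dH$ along $H=0$.

Assume that $H=0$ is invariant. By (G1) it is not a line through $O$, so $H$ does not divide $H'$. Nor does $H$ divide $A$, since by invariance it would then divide $B$. It follows that the order of the pole of $\eta$ along $H=0$ is the multiplicity of $H$ in $P$. If this is $1$, then $-Q/P'$ is constant on $H=0$, equal to the residue of $\eta$. The following is the key point of the proof.

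\begin{prop}
\label{propRes}
Let $H$ be an irreducible factor of $P$ such that $H=0$ is invariant. Then $H$ is a simple factor of $P$, and the residue of $\eta$ along $H=0$ is a positive integer.
\end{prop}

\proof
Suppose not. Then on $H=0$ we have $P'=cQ$ for a constant $c$, with $1+jc\neq0$ for all integers $j\geq1$. Here $c=0$ if $H$ is a multiple factor. Recall that $H$ divides none of $f$, $Q$ and $A$.

Let $\gamma$ be a branch of $H=0$ at a point $p\in C$, and let $\ord$ denote the order along $\gamma$. Put $\phi=\ord f$ and $q=\ord Q$. We have
\begin{equation}
\label{eqq}
\ord(Q+jP')=q\quad\text{for all } j\geq 1,
\end{equation}
and \eqref{eqODE} gives
\begin{equation}
\label{eqH}
Qf'=-Rf\quad\text{on }\gamma.
\end{equation}
We claim that
\begin{equation}
\label{eqClaim}
\phi\leq 2q\ \text{ if $C$ is smooth at $p$,}\qquad \phi\leq 2q+4\ord A\ \text{ otherwise.}
\end{equation}
Summing over all $\gamma$, applying B\'ezout's theorem and dividing by $\deg H$, we then get $d\leq 2(n-1)+4(r+1)$. This contradicts Proposition \ref{propODE}. It remains to prove \eqref{eqClaim}.

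\medskip
\noindent{\it Smooth points.} We use the chart $z=1$, or the chart $x=1$ if $p$ is at infinity. By \eqref{eqH}, $\ord f'\geq\phi-q$. This settles the case $f'(p)\neq0$. If $f'(p)=0$, then $f''(p)\neq0$ by (G1). The derivative of \eqref{eqODE}, restricted to $\gamma$, is
$$(Q+P')f''+(Q'+R)f'+R'f=0.$$
With \eqref{eqq} this gives $q\geq\phi-q$.

\medskip
\noindent{\it Singular points.} Write $f=\varepsilon(u^a+v^b)$, with $\varepsilon$ a unit, and set $f_0=\varepsilon u^a$. The Wronskian of $f$ and $f_0$ is
$$W_0=ff_0'-f_0f'=\varepsilon^2u^{a-1}v^{b-1}t,\qquad t=avu'-buv'.$$
It is prime to $f$, because $f_0$ and $f'$ are. By (G2), the germs $u$, $v$, $t$ define three smooth, pairwise transversal curves. Let $m$ be the multiplicity of $\gamma$. We rename these germs $\ell_1,\ell_2,\ell_3$ so that
$$M:=\ord\ell_1\geq\ord\ell_2=\ord\ell_3=m,$$
where $M=\infty$ is allowed. Let $j\geq 1$ be the exponent of $\ell_1$ in $W_0$. The germs $P_0=\ell_1\ell_2\ell_3$ and $Q_0=P_0W_0'/W_0$ are holomorphic, and
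\begin{equation}
\label{eqmod}
P_0'\equiv\ell_1'\ell_2\ell_3,\qquad Q_0\equiv j\,\ell_1'\ell_2\ell_3\pmod{\ell_1}.
\end{equation}
Equation \eqref{eqODE} gives $PW_0'+QW_0=f\cdot(Pf_0''+Qf_0'+Rf_0)$. Since $W_0$ is prime to $f$, there is a holomorphic germ $w$ with
\begin{equation}
\label{eqw}
PQ_0+QP_0=fw.
\end{equation}
On $\gamma$ this reads $QP_0=fw$, and so
\begin{equation}
\label{eq1}
\phi\leq q+M+2m.
\end{equation}
Together with \eqref{eqH}, it also shows that $f'w=-RP_0$ on $\gamma$. Now differentiate \eqref{eqw}, restrict to $\gamma$ and use \eqref{eqmod}. We find that, on $\gamma$, the germ $(Q+jP')\ell_1'\ell_2\ell_3$ lies in the ideal generated by $\ell_1$ and $f$. By \eqref{eqq},
\begin{equation}
\label{eq2}
\min(M,\phi)\leq q+\ord\ell_1'+2m.
\end{equation}

Let $X=\ord(x-x(p))$, so that $m\leq X<\infty$. We have $X\leq\ord A$. Indeed, $A$ and $B$ vanish at $p$, which is enough when $X=m$. When $X>m$, we use the invariance relation $A\dot y=B\dot x$, the dot being the derivative along $\gamma$. It gives $\ord A=\ord B+X-m\geq X$.

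If $M\leq X$, then \eqref{eq1} gives $\phi\leq q+3X$, and we are done. Assume that $M>X$. Then $\ord\ell_1'\leq X-m$. This is clear if $\ell_1'(p)\neq0$. Otherwise $\partial_x\ell_1$ is a unit, and the relation $\dot\ell_1=(\partial_x\ell_1)\dot x+\ell_1'\dot y$ forces $\ord(\ell_1'\dot y)=X-1$, while $\ord\dot y\geq m-1$. Hence \eqref{eq2} yields $\min(M,\phi)\leq q+X+m$. If the minimum is $\phi$, we are done. If it is $M$, then \eqref{eq1} gives $\phi\leq 2q+X+3m\leq 2q+4X$. This proves \eqref{eqClaim}.
\endproof

We can now finish the proof of Theorem \ref{thmB}, by examining the closed form $\xi$ along each irreducible curve $\Gamma\subset\PP^2$.

Suppose that $\Gamma$ is not invariant. Near a general point of $\Gamma$ write $\omega=\psi\omega_1$, with $\omega_1$ holomorphic and non-vanishing. Then $\xi_1=\xi+d\psi/\psi$ is closed, and $\omega_1\wedge\xi_1=d\omega_1$ is holomorphic by \eqref{eqGV}. A pole of $\xi_1$ along $\Gamma$ would make $\Gamma$ invariant, by the observation following Lemma \ref{lemClosed}. So $\xi_1$ is holomorphic along $\Gamma$.

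If $\Gamma\neq C$ is invariant, Proposition \ref{propRes} shows that $\xi$ has at most a simple pole along $\Gamma$, whose residue is a non-negative integer. Along $C$ it has a simple pole with residue $-2$.

Thus $\xi$ has only simple poles, with integer residues. Hence $\xi=d\mu/\mu$ for a rational function $\mu$. The form $\mu\omega$ is closed by \eqref{eqGV}. By the above, it has a double pole along $C$ and no other pole in $\PP^2$. As $C$ is irreducible, $H_1(\PP^2\setminus C,\mathbb Z)$ is finite. So $\mu\omega$ has a primitive on $\PP^2\setminus C$, and this primitive has a simple pole along $C$. It is therefore of the form $h/f$, with $h\in S_d$ not proportional to $f$. Since $\theta(h/f)=0$ and $\theta(f)=0$, we get $\theta(h)=0$. \qed

\section{An application to the Poincar\'e problem}

Foliations are assumed to have isolated singularities. A singularity is {\it non-degenerate} if the linear part of a local generating vector field is invertible.

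\begin{cor}
\label{corP}
Let $\mathcal G$ be a foliation of degree $k$ on $\PP^2$ with no rational first integral, and let $C$ be an irreducible invariant curve. Then
$$\deg C\leq 21k+20$$
in each of the following cases.
\begin{enumerate}
\item The curve $C$ has only Brieskorn singularities.
\item The curve $C$ is cuspidal, and $\mathcal G$ is non-degenerate at the singular points of $C$.
\end{enumerate}
\end{cor}

\proof
Let $C:f=0$ have degree $d\geq 21(k+1)$. A homogeneous vector field defining $\mathcal G$, corrected by a multiple of $\theta_E$, is a Jacobian syzygy $\theta_1$ of degree $k$. So $r=mdr(f)\leq k$. Let $\theta$ be a syzygy of degree $r$. The cross product of $\theta$ and $\theta_1$ is a polynomial multiple of the gradient of $f$. It has degree $r+k<d-1$, and hence is zero. Thus $\theta$ defines $\mathcal G$, and in case (1) Theorem \ref{thmB} produces a first integral, a contradiction.

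Case (2) is contained in case (1). Indeed, by the classical local theory, a non-degenerate singularity has a singular irreducible separatrix only if it is linearizable with positive rational ratio of eigenvalues. The separatrix is then of the form $u^a=cv^b$.
\endproof

The hypothesis on the singularities is needed, as the next two examples show.

\begin{ex}
\label{exP}
(i) The differential equation
$$x^2\frac{dy}{dx}=(Nx+1)y+1$$
defines a foliation of degree $2$ for each integer $N\geq 3$. It has the polynomial solution $\sum c_ix^i$ of degree $N$, with $c_0=-1$ and $c_{i+1}=(i-N)c_i$. The closure of its graph is a rational curve of degree $N$ with a single cusp. The other solutions differ from it by multiples of $x^Ne^{-1/x}$, so there is no rational first integral. Hence Theorem \ref{thmB} fails for arbitrary cusps.

\medskip
\noindent(ii) The foliation with first integral $x^Nz/\big(y^N(z+x-y)\big)$ has degree $2$, and its general leaf is an irreducible curve of degree $N+1$. It leaves invariant the irreducible curve
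$$z\,\frac{x^N-y^N}{x-y}=y^N$$
of degree $N$. The only singularity of this curve is isomorphic to a union of $N-1$ concurrent lines. Hence Theorem \ref{thmB} also fails for arbitrary weighted homogeneous singularities.
\end{ex}

\section{The proof of Theorem \ref{thmA}}

For a form $U$, let $\rad(U)$ be the product of its distinct irreducible factors, and set $M_U=U/\rad(U)$. We first prove a slightly stronger statement, in which the hypothesis is on $mdr(f)$ rather than on the genus.

\begin{prop}
\label{propTwo}
Let $C:f=0$ be a cuspidal curve of degree $d$ with weighted homogeneous singularities. Assume that $d\geq 21(r+1)$, where $r=mdr(f)$. Then $f=U+V$, for coprime forms $U$ and $V$ with $\deg\rad(UV)=r+2$.
\end{prop}

\proof
Consider the pencil spanned by $f$ and the form $h$ of Theorem \ref{thmB}. We have
$$f\,dh-h\,df=W\Omega,\qquad \deg W=2d-r-2.$$
The left hand side vanishes to order $k-1$ along a component of multiplicity $k$ of a member of the pencil, and along no other curve. This gives Darboux's formula: up to a constant, $W=\prod M_U$, the product being over the non-reduced members $U$. We shall prove that each of these members satisfies
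\begin{equation}
\label{eqBig}
\deg M_U\geq d-3r-4.
\end{equation}
Three non-reduced members would then give $d\leq 8r+10$, which is false. There are at least two, since $\deg M_U<d<\deg W$. So there are exactly two, say $U$ and $V$, and after scaling them $f=U+V$. Finally, $\deg\rad(UV)=2d-\deg W=r+2$.

To prove \eqref{eqBig}, fix a multiple component $H=0$ of $U=0$ and put $W_1=W/M_U$. Let $\gamma$ be a branch of $H=0$ at a point $p$. Set $\phi=\ord f$, and let $\ord\Omega$ be the least order along $\gamma$ of a coefficient of $\Omega$. It is enough to show that
\begin{equation}
\label{eqLoc}
\ord W_1\leq\phi+2\ord\Omega.
\end{equation}
Indeed, B\'ezout's theorem then gives $\deg W_1\leq d+2(r+1)$, which is \eqref{eqBig}.

We may assume that $W_1(p)=0$. Then two members of the pencil are singular at $p$, so all of them are, and $p$ is a cusp of $C$. Dividing all the members by the same unit, we may assume that $f=u^a+v^b$ near $p$, with $a$ prime to $b$. Let $\wt$ be the weighted order with $\wt(u)=b$ and $\wt(v)=a$. The only monomials of weight $ab$ are $u^a$ and $v^b$, and distinct monomials of smaller weight have distinct weights.

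\medskip
\noindent{\it Case 1: $\wt(U)\geq ab$.} A germ with initial form $c_1u^a+c_2v^b$, where $c_1c_2\neq0$, is reduced. So, up to exchanging $u$ and $v$, the part of $U$ of weight $ab$ is $c_1u^a$. The other members $f+cU$ have initial form $(1+cc_1)u^a+v^b$, and at most one of them is non-reduced at $p$. Hence $W_1$ divides some $f+cU$ near $p$, and $\ord W_1\leq\ord(f+cU)=\phi$.

\medskip
\noindent{\it Case 2: $\wt(U)<ab$.} We show that $\phi\leq2\ord\Omega$ and $\ord W_1\leq2\phi$. These two inequalities imply \eqref{eqLoc}.

The initial form of $U$ is a monomial and $U$ vanishes on $\gamma$, so $a\ord u\neq b\ord v$. Thus $\phi=\min(a\ord u,b\ord v)$, and every germ $F$ satisfies
\begin{equation}
\label{eqwt}
\ord F\geq\frac{\wt(F)}{ab}\,\phi.
\end{equation}
Write $f\,dU-U\,df=W\cdot(A_1du+B_1dv)$, where $A_1du+B_1dv$ is a unit times the local form of $\Omega$. Contract with $E=bu\partial_u+av\partial_v$. Since $W$ is prime to $f$, we see that $W$ divides $E(U)-abU$, which has weighted order $\wt(U)$. So $\wt(W)\leq\wt(U)$. It follows that $\wt(A_1)\geq ab-b$ and $\wt(B_1)\geq ab-a$. Both numbers are at least $ab/2$, and \eqref{eqwt} gives $\ord\Omega\geq\phi/2$.

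For the second inequality, let $U-c_if$ be the other non-reduced members, and let $c=\min|c_i|>0$. Parametrize $\gamma$ by a small closed disc $\Delta$, and translate it by a small general vector, so that it avoids the base points of the pencil. On the translated disc, $W_1$ has $\ord W_1$ zeros, the function $\psi=U/f$ has $\phi$ poles, and $|\psi|<c/2$ on $\partial\Delta$. For general $c_0$ between $c/2$ and $c$, the open set $G=\{|\psi|>c_0\}$, poles included, is a branched covering of degree $\phi$ of a disc. It is planar with at most $\phi$ boundary circles, so $e(G)\geq-\phi$. By the Riemann--Hurwitz formula, the total ramification of $\psi$ on $G$ is at most $2\phi$. On the other hand, at a zero of order $k$ of $W_1$, some $\psi-c_i$ vanishes to order at least $k+1$. Such a point lies in $G$ and contributes at least $k$ to the ramification. Hence $\ord W_1\leq2\phi$.
\endproof

We also need Dimca's formula \cite[Theorem 1.2]{D}. Let $\nu(C)\geq 0$ be the largest dimension of a graded piece of the local cohomology module $H^0_{\mathfrak m}(S/(f_x,f_y,f_z))$, where $\mathfrak m=(x,y,z)$. Then
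\begin{equation}
\label{eqNu}
\nu(C)+\tau(C)=\begin{cases}(d-1)^2-r(d-1-r)&\text{if } r<d/2,\\[2pt]
\lceil 3(d-1)^2/4\rceil&\text{if } r\geq (d-2)/2.\end{cases}
\end{equation}

\proof[Proof of Theorem \ref{thmA}]
The hypothesis forces $d\geq45$. The Milnor and Tjurina numbers of $C$ agree, so the genus formula gives
$$(d-1)^2-\tau(C)=2g+d-1<\frac{2d^2}{45}-d.$$
By \eqref{eqNu}, this implies $r\leq(d-1)/2$ and $r(d-1-r)\leq 2g+d-1$. The function $s(d-1-s)$ is increasing for $s\leq(d-1)/2$. At $s=d/21-1$ its value is
$$\frac{20d^2}{441}-\frac{20d}{21}>\frac{2d^2}{45}-d.$$
Hence $r<d/21-1$, and Proposition \ref{propTwo} gives \eqref{eqBin} with factors of total degree $r+2$. Moreover $d-1-r>20d/21$, so $r\leq\frac{21}{20}(1+2g/d)$.
\endproof

Here is the converse announced in the Introduction.

\begin{prop}
\label{propConv}
Let $f$ be given by \eqref{eqBin}, where the $F_i$ and $G_j$ are general forms of prescribed degrees and each $a_i$ is prime to each $b_j$. Set $d_1=\sum\deg F_i$ and $d_2=\sum\deg G_j$. Then $C:f=0$ is a cuspidal curve with weighted homogeneous singularities, and
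$$2g=d(d_1+d_2-3)-d_1d_2+2.$$
In particular, $g\leq d^2/45-d$ as soon as $d_1+d_2\leq 2d/45$.
\end{prop}

\proof
By Bertini's theorem, $C$ is smooth away from the points $F_i=G_j=0$. At such a point its equation is $u^{a_i}+v^{b_j}=0$. Hence $C$ is cuspidal, with total Milnor number $(d-d_1)(d-d_2)$, and the genus formula gives the result.
\endproof

\begin{rk}
For special $F_i$ and $G_j$ the curve may have other singularities, but their total contribution is small. In Proposition \ref{propTwo}, let $d_1$ and $d_2$ be the degrees of $\rad(U)$ and $\rad(V)$. The Jacobian ideal of $f$ is contained in $(M_U,M_V)$. With \eqref{eqPW} this gives
$$0\leq\tau(C)-(d-d_1)(d-d_2)\leq r^2-(d_1-1)(d_2-1).$$
\end{rk}

The last example starts from E. Artal Bartolo's Zariski pair formed by a cubic and three inflectional tangents \cite{Ar}. We pull it back by a Kummer covering, a device applied to Jacobian syzygies in \cite{AGLM, AAS}.

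\begin{ex}
\label{exK}
For $\zeta^3=1$, let $c_\zeta(x,y,z)$ be the cubic $X^3+Y^3+Z^3$ written in the coordinates
$$x=Y+Z,\qquad y=Z+X,\qquad z=X+\zeta Y.$$
The coordinate lines are inflectional tangents, and the three points of contact are collinear if and only if $\zeta=1$. Let $s\geq5$ be prime to $3$, and consider the curves
$$C_\zeta:\ f_\zeta=c_\zeta(x^s,y^s,z^s)=0.$$
Each has degree $d=3s$, and its singularities are $3s$ cusps $u^3+v^s=0$. Its genus is $(3s^2-3s+2)/2$, which is about $d^2/6$.

If $f=U+V$ with $U$ and $V$ coprime, the form $\rad(UV)\,d\log(U/V)$ defines a foliation leaving $f=0$ invariant. Hence $mdr(f)\leq\deg\rad(UV)-2$. Since
$$f_1=\tfrac18(x^s+y^s+z^s)^3-3(xyz)^s,$$
we get $mdr(f_1)\leq s+1$.

Now let $\zeta\neq1$ and write $c=c_\zeta$. There is no non-zero relation with linear coefficients among $xc_x$, $yc_y$, $zc_z$. Indeed, such a relation is a quadratic vector field which kills $c$ and is tangent to the coordinate lines. On the cubic it restricts to a section of $\OO(1)$ vanishing at the three points of contact, and so to zero. As $H^0(T_{\PP^2}(-2))=0$, the field is a multiple of $\theta_E$. Since it kills $c$, it is zero.

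The ring $S$ is free over $\C[x^s,y^s,z^s]$. So every non-zero relation among $x\partial_xf_\zeta$, $y\partial_yf_\zeta$, $z\partial_zf_\zeta$ has degree at least $2s$. A Jacobian syzygy of degree $r$, multiplied by $xyz$, gives such a relation of degree $r+2$. Hence $mdr(f_\zeta)\geq2s-2$.

Thus $C_\zeta$ has the same singularities as $C_1$, but it has no equation \eqref{eqBin} with factors of total degree less than $2d/3$. Moreover, \eqref{eqNu} gives
$$\nu(C_1)-\nu(C_\zeta)\geq\Big\lfloor\frac{(3s-1)^2}{4}\Big\rfloor-2(s^2-1)=\Big\lfloor\frac{(s-3)^2}{4}\Big\rfloor>0.$$
So the degree and the analytic types of the singularities of a cuspidal curve do not determine $\nu$, contrary to \cite[Conjecture 1.4]{D}. For $s=5$ these are two curves of degree $15$, each with fifteen singularities of type $E_8$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AAS} C. Anghel, C. Anghel, R. Stan, Counterexamples to the generalized Terao conjecture for 21 lines, arXiv:2612.11666.

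\bibitem{Ar} E. Artal Bartolo, Sur les couples de Zariski, J. Algebraic Geom. 3 (1994), 223--247.

\bibitem{AGLM} E. Artal Bartolo, L. Gorrochategui, I. Luengo, A. Melle-Hern\'andez, On some conjectures about free and nearly free divisors, in: Singularities and Computer Algebra, Springer, 2017, 1--19.

\bibitem{BCG} J. Bodn\'ar, D. Celoria, M. Golla, Cuspidal curves and Heegaard Floer homology, Proc. London Math. Soc. 112 (2016), 512--548.

\bibitem{BHL} M. Borodzik, M. Hedden, C. Livingston, Plane algebraic curves of arbitrary genus via Heegaard Floer homology, Comment. Math. Helv. 92 (2017), 215--256.

\bibitem{Ca} M. Carnicer, The Poincar\'e problem in the nondicritical case, Ann. of Math. 140 (1994), 289--294.

\bibitem{CL} D. Cerveau, A. Lins Neto, Holomorphic foliations in $\C\PP(2)$ having an invariant algebraic curve, Ann. Inst. Fourier 41 (1991), 883--903.

\bibitem{CLP} G. Cousin, A. Lins Neto, J. V. Pereira, Toward effective Liouvillian integration, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), 185--223.

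\bibitem{D} A. Dimca, On rational cuspidal plane curves, and the local cohomology of Jacobian rings, arXiv preprint, version of July 2017.

\bibitem{dPW} A. A. du Plessis, C. T. C. Wall, Application of the theory of the discriminant to highly singular plane curves, Math. Proc. Cambridge Philos. Soc. 126 (1999), 259--266.

\bibitem{El} Ph. Ellia, Quasi complete intersections and global Tjurina number of plane curves, arXiv:1901.00809.

\bibitem{La} A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem{Mi} Y. Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, Math. Ann. 268 (1984), 159--171.

\bibitem{MO} J. Moulin Ollagnier, About a conjecture on quadratic vector fields, J. Pure Appl. Algebra 165 (2001), 227--234.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, Vector Bundles on Complex Projective Spaces, Progress in Math. 3, Birkh\"auser, 1980.

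\bibitem{Pe} J. V. Pereira, Vector fields, invariant varieties and linear systems, Ann. Inst. Fourier 51 (2001), 1385--1405.

\bibitem{Si} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992), 673--688.

\end{thebibliography}

\end{document}
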